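\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\title{Linearity and Generic Triviality of Automorphisms\\ of Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
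\maketitle

\begin{abstract}
We show that every automorphism of a smooth complete intersection curve of genus at
least \(2\) is linear, provided that the characteristic is \(0\) or that the curve lies
on no quadric. We also show that, in every characteristic, the full automorphism group
of a general complete intersection of positive dimension and codimension at least \(2\)
is trivial, apart from intersections of two quadrics and \(K3\) surfaces. The main tool
is the stability of vector bundles on the generic surface through a curve.
\end{abstract}

\setcounter{tocdepth}{2}
\setcounter{secnumdepth}{2}
\tableofcontents

\section{Introduction}

Let \(X\subset\PP^n_k\) be a smooth complete intersection over an algebraically closed
field. Its automorphism group \(\Aut(X)\) contains the subgroup \(\Aut_L(X)\) of
automorphisms induced by \(\PGL_{n+1}(k)\). Generic triviality of this subgroup goes back
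to Matsumura and Monsky \cite{MM} for hypersurfaces. In higher codimension, after work
of Chen, Pan, and Zhang \cite{CPZ} and of Lyu and Zhang \cite{LZ}, Cui proved that
\(\Aut_L(X)=\{1\}\) for general \(X\) of positive dimension, codimension at least \(2\),
and multidegree other than \((2,2)\), in every characteristic \cite[Theorem~1.1]{Cui}.

In dimension at least \(2\), the two groups agree unless \(X\) is a \(K3\) surface
\cite[Th\'eor\`eme~3.1]{Benoist}. For curves, the canonical class determines the
hyperplane class only up to torsion, and the comparison is left open in
\cite[Corollary~1.2]{Cui}. The case of plane curves is classical. For complex complete
intersection curves in \(\PP^3\) of degree greater than \(4\), Ciliberto and Lazarsfeld
proved that the hyperplane series is unique \cite{CL}. For complex curves in \(\PP^n\)
whose two smallest degrees satisfy \(4\le d_1<d_2\), linearity follows from the theorem
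of Hotchkiss, Lau, and Ullery that maps of degree less than \(\deg X\) are projections
\cite{HLU}. Lyu and Zhang proved that a general, sufficiently ample divisor in a smooth
complex projective variety has no nontrivial automorphism \cite{LZ}.

Here we replace \(\Aut_L(X)\) by \(\Aut(X)\) in Cui's theorem. We also prove that the two
groups agree for \emph{every} smooth member of the family, with no further restriction
on the degrees in characteristic \(0\).

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let \(k\) be algebraically closed of characteristic \(p\ge0\). Consider smooth complete
intersections in \(\PP^n_k\) of multidegree
\[
2\le d_1\le\cdots\le d_c,\qquad c\ge2,\qquad n-c\ge1,\qquad (d_1,\dots,d_c)\ne(2,2),
\]
and assume that they are not \(K3\) surfaces.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A general one has \(\Aut(X)=\{1\}\).
\item Suppose that \(p=0\) or \(d_1\ge3\). Then every isomorphism between any two of them
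is induced by an element of \(\PGL_{n+1}(k)\). In particular,
\(\Aut(X)=\Aut_L(X)\) for every smooth \(X\).
\item If \(d_1=2\), the conclusion of \textup{(2)} holds for all \(p\) outside a finite
set of primes depending only on the multidegree.
\end{enumerate}
\end{theorem}

The new case is that of curves. For them, (2) also says that the moduli space of smooth
complete intersections maps injectively to \(M_g\). We do not know whether the finite set
in (3) is always empty. Thus linearity remains open for special curves lying on a quadric
in small positive characteristic. Part (1) has no such restriction.

Both exclusions in the theorem are necessary. An elliptic quartic has nonlinear
translations, and in higher dimension the type \((2,2)\) has nontrivial linear
automorphisms \cite{CPZ,Cui}. In a nontrivial one-parameter family of complex projective
\(K3\) surfaces, the members with infinite automorphism group are dense \cite{Oguiso}.
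The \(K3\) case can be included if one passes to the generic member.

\begin{corollary}\label{cor:generic}
Let \(X\subset\PP^n_k\) be a complete intersection of positive dimension, codimension at
least \(2\), and multidegree other than \((2,2)\). If the coefficients of its equations
are algebraically independent over the prime field, then \(\Aut(X)=\{1\}\).
\end{corollary}

\subsection{Method of proof}

Let \(C\subset\PP^n_k\) be a smooth complete intersection curve of degree \(d\), with
hyperplane bundle \(H\). Following Lazarsfeld \cite[\S4]{Laz}, we place \(C\) on a
surface \(S\), attach to a linear series on \(C\) a vector bundle on \(S\), and apply
Bogomolov's inequality. As in \cite{HLU}, it is essential to control \(\Pic S\). We take
for \(S\) the generic member of a family of surfaces through \(C\), over the function
field of the family and not over its algebraic closure. Then \(\Pic S=\ZZ H\) for
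elementary reasons, in all degrees and characteristics.

\subsubsection{Curves lying on no quadric}

For \(d_1\ge3\), bundles of rank \(2\) and \(3\) suffice. In positive characteristic we
prove the required instability directly, from a vanishing theorem for differential forms
on the total space of the family.

\begin{theorem}\label{thm:noq}
Let \(C\subset\PP^n_k\) be a smooth complete intersection curve of genus at least \(2\)
and degree \(d\), with \(d_1\ge3\), in any characteristic. If \(L\) is a very ample line
bundle on \(C\) with \(\deg L=d\) and \(h^0(L)\ge n+1\), then \(L\simeq H\).
\end{theorem}

\subsubsection{Curves lying on a quadric in characteristic \texorpdfstring{$0$}{0}}

For \(d_1=2\), Lazarsfeld's bundle satisfies Bogomolov's inequality, and the preceding
argument gives nothing. We use a quadric through the \emph{second} embedding to construct
an orthogonal bundle on \(S\) with vanishing Chern classes. Whether or not this bundle is
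semistable, it yields a map from \(S\) to a spinor variety given by linear forms. We
classify these maps, using that the quadrics through \(S\) have no linear syzygies.

\begin{theorem}\label{thm:q}
Assume \(p=0\). Let \(C\) be a smooth curve of genus at least \(2\), and let \(H\) and
\(L\) be the hyperplane bundles of two embeddings of \(C\) in \(\PP^n_k\) as complete
intersections of the same multidegree, with \(d_1=2\). Then \(L\simeq H\).
\end{theorem}

\subsubsection{General curves in arbitrary characteristic}

For the generic statement we degenerate to a stable union of lines.

\begin{theorem}\label{thm:gen}
In any characteristic, a general complete intersection curve \(C\subset\PP^n_k\) with
\(\sum_i d_i\ge n+3\) has \(\Aut(C)=\{1\}\).
\end{theorem}

\section{Curves lying on no quadric}\label{sec:noq}

In this section \(C=V(f_1,\dots,f_c)\subset\PP^n_k\), with \(c=n-1\), is a smooth
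complete intersection curve of genus at least \(2\). Put
\[
a:=d_1,\qquad f:=f_1,\qquad d:=\deg C,\qquad \delta:=d/a,\qquad
e:=\sum_i d_i-n-1\ge1,
\]
so that \(\omega_C=\cO_C(e)\). Sections~\ref{sec:surf} and~\ref{sec:ker} require only
\(a\ge2\), and they will be used again in Section~\ref{sec:q}.

\subsection{The generic surface through the curve}\label{sec:surf}

For \(2\le i\le c\), let \(g_i=\sum_\alpha b_{i\alpha}x^\alpha\) be the form of degree
\(d_i-a\) with indeterminate coefficients. Let \(B\) be the affine space with coordinates
\(b_{i\alpha}\), let \(K=k(B)\), and set
\[
\mathcal S:=V(f_2-g_2f,\dots,f_c-g_cf)\subset\PP^n\times B.
\]
Let \(S\subset\PP^n_K\) be the generic fiber. We keep the same notation for \(C\) and its
line bundles after extending scalars.

\begin{lemma}\label{lem:pic}
The variety \(\mathcal S\) is smooth over \(k\). The scheme \(S\) is a regular integral
complete intersection surface of degree \(\delta\), and it is smooth over \(K\) if
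\(p=0\). The curve \(C\) is the divisor of \(f\) on \(S\), and \(\Pic S=\ZZ\cdot\cO_S(1)\).
\end{lemma}

\begin{proof}
The equation \(f=0\) cuts out \(C\times B\) on \(\mathcal S\). By the Jacobian criterion,
\(\mathcal S\) is smooth along \(C\times B\). Over a point with \(f\ne0\), the equations
of \(\mathcal S\) are \(c-1\) independent affine-linear conditions on the
\(b_{i\alpha}\). Hence \(\mathcal S\setminus(C\times B)\) is a Zariski locally trivial
bundle of affine spaces over \(\PP^n\setminus V(f)\). It is therefore smooth, and its
Picard group is generated by \(\cO(1)\).

It follows that \(S\) is a regular complete intersection surface, hence connected and
integral, and that \(\cO(1)\) generates \(\Pic(S\setminus C)\). Since \(C\) is a prime
divisor of class \(\cO(a)\), the bundle \(\cO(1)\) also generates \(\Pic S\).
\end{proof}

For a torsion-free sheaf \(G\) on \(S\), we write \(\deg G=j\) if \(\det G=\cO_S(j)\).
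\emph{This degree is an integer.} Semistability refers to the slope
\(\mu(G)=\deg G/\rk G\). Degrees of line bundles on \(C\) have their usual meaning.

\subsection{Kernel bundles}\label{sec:ker}

Let \(A\) be a line bundle on \(C\), and let \(V\subset H^0(C,A)\) be a base-point-free
subspace of dimension \(N\ge2\), both defined over \(k\). Define \(F\) by
\begin{equation}\label{eq:F}
0\longrightarrow F\longrightarrow V\otimes\cO_S\longrightarrow A\longrightarrow0.
\end{equation}
It is a vector bundle of rank \(N\), with
\begin{equation}\label{eq:chF}
H^0(F)=0,\qquad \deg F=-a,\qquad \ch_2(F)=\tfrac12ad-\deg A.
\end{equation}

\begin{lemma}\label{lem:sub}
Let \(G\subset F\) be a nonzero subsheaf, of degree \(-m\).
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have \(m\ge1\).
\item If \(m<a\), then \(G\) is a subbundle of \(V\otimes\cO_S\) outside a finite set,
provided that it is saturated in \(F\).
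\item If moreover \(\rk G=N-1\), then \(A\simeq\cO_C(m)(-Z)\) for an effective divisor
\(Z\), and \(\deg A\ge m(a-m)\delta\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(G'\) be the saturation of \(G\) in \(V\otimes\cO_S\). Its Pl\"ucker coordinates are
forms of degree \(-\deg G'\), so \(\deg G\le\deg G'\le0\). If \(\deg G=0\), they are
constants. Then \(G'=V'\otimes\cO_S\) for a nonzero subspace \(V'\subset V\otimes K\), and
\(G=G'\) outside a finite set. Thus \(V'\) maps to zero in \(H^0(A)\), which is
impossible. This proves (1).

If \(G\) is saturated in \(F\), then \(G'/G\) is supported on \(C\), so
\(\deg G'=-m+ja\) with \(j\ge0\). If \(m<a\), this forces \(j=0\), which gives (2).

In (3), the double dual of \((V\otimes\cO_S)/G'\) is \(\cO_S(m)\). We obtain a map
\(h:V\otimes\cO_S\to\cO_S(m)\) that is surjective outside a finite set. At the generic
point of \(C\), the fiber of \(G\) is the kernel of both \(h|_C\) and
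\(V\otimes\cO_C\to A\). Hence \(A\) is isomorphic to the image \(\cO_C(m)(-Z)\) of
\(h|_C\). The divisor \(Z\) lies in the zero scheme on \(S\) of two general members of
\(h(V)\), which is finite of degree \(m^2\delta\). Therefore
\(\deg A\ge ma\delta-m^2\delta\).
\end{proof}

Suppose that \(p=0\). Semistability is preserved by extension of the ground field, and a
semistable sheaf \(G\) satisfies Bogomolov's inequality \(2\rk(G)\ch_2(G)\le c_1(G)^2\)
\cite[\S1.3 and Theorem~3.4.1]{HL}. By \eqref{eq:chF}, semistability of \(F\) then implies
\begin{equation}\label{eq:bog}
\deg A\ge\frac{a(N-1)}{2N}\,d.
\end{equation}

\subsection{Frobenius pullbacks in rank two and three}

In this subsection \(p>0\). We prove \eqref{eq:bog} in the two cases that we need. The
use of the canonical connection for this purpose is classical; see \cite{SB}. Langer
proved Bogomolov's inequality in rank at most \(p\) on smooth projective varieties that
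lift modulo \(p^2\) \cite{Langer}. We argue directly, because \(S\) is only known to be
regular and we need rank \(3\) also for \(p=2\).

Let \(\Omega:=\Omega_{\mathcal S/k}|_S\), and let \(T\) be its dual. These are vector
bundles on \(S\), and they include the directions of \(B\).

\begin{lemma}\label{lem:forms}
Let \(r,j\ge1\) satisfy \(r(a-1)-j<a\). Then \(H^0(S,\bigwedge^r\Omega\otimes\cO(-j))=0\).
\end{lemma}

\begin{proof}
The bundle \(T\) is the kernel of
\[
T_{\PP^n}|_S\oplus(T_B\otimes\cO_S)\longrightarrow\bigoplus_{i\ge2}\cO_S(d_i),\qquad
(\xi,\tau)\longmapsto\Bigl(\xi(f_i-g_if)-f\sum_\alpha\tau_{i\alpha}x^\alpha\Bigr)_i.
\]
Let \(\mathcal D\subset H^0(T(a-1))\) consist of the pairs \((f\partial,\tau)\), where
\(\partial\) is a constant linear combination of the \(\partial/\partial x_\nu\), and the
\(\tau_{i\alpha}\) are forms of degree \(a-1\) with
\[
\sum_\alpha\tau_{i\alpha}x^\alpha=\partial(f_i-g_if)\qquad(2\le i\le c).
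\]
Such a \(\tau\) exists for every \(\partial\). The relations among the monomials of a
given degree are generated by linear ones, and \(a-1\ge1\). So the pairs with
\(\partial=0\) generically span the kernel of \(T\to T_{\PP^n}|_S\). Hence \(\mathcal D\)
generically spans \(T(a-1)\).

Along \(C\), the trivial bundle \(T_B\otimes\cO_C\) is contained in \(T|_C\), and every
element of \(\mathcal D\) restricts to a section of \(T_B\otimes\cO_C(a-1)\). Let \(\eta\)
be a section of \(\bigwedge^r\Omega\otimes\cO(-j)\). It vanishes on
\(\bigwedge^r(T_B\otimes\cO_C)\), since \(H^0(\cO_C(-j))=0\). Thus, for
\(\xi_1,\dots,\xi_r\in\mathcal D\), the section \(\eta(\xi_1,\dots,\xi_r)\) of
\(\cO_S(r(a-1)-j)\) vanishes on \(C\). Its degree is less than \(a\), so it is zero.
Therefore \(\eta=0\).
\end{proof}

The lemma applies to all \(j\ge1\) when \(r=1\), and to all \(j\ge2\) when \(r=2\) and
\(a=3\).

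Let \(\Phi\) be the absolute Frobenius of \(S\), which is finite and flat. For a vector
bundle \(G\), the pullback \(\Phi^*G\) has a canonical connection
\(\nabla:\Phi^*G\to\Phi^*G\otimes\Omega\). By Cartier's theorem
\cite[Theorem~5.1]{Katz}, a subsheaf preserved by \(\nabla\) is the pullback of a
subsheaf of \(G\). The theorem applies because \(S\) is a localization of the smooth
\(k\)-variety \(\mathcal S\).

\begin{lemma}\label{lem:frob}
Let \(G\) be a semistable vector bundle on \(S\). Assume either that \(\rk G=2\), or that
\(a=3\), \(\rk G=3\), and \(\deg G=0\). Then \(\Phi^*G\) is semistable.
\end{lemma}

\begin{proof}
In rank \(2\), let \(h:\cO(j)\to\Phi^*G\) be a saturated destabilizing subsheaf. Then
\(h\wedge\nabla h\) is a section of \(\Omega(p\deg G-2j)\), and the twist is negative. By
Lemma~\ref{lem:forms} the section vanishes. So \(\cO(j)\) is preserved by \(\nabla\) and
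descends to a destabilizing subsheaf of \(G\), a contradiction.

In rank \(3\), suppose that \(\Phi^*G\) is unstable. Then \(\Phi^*G\) or \(\Phi^*G^\vee\)
contains some \(\cO(j)\) with \(j\ge1\). Take \(j\) maximal among the line subsheaves of
these two bundles. After exchanging \(G\) and \(G^\vee\) if necessary, we have a
saturated subsheaf \(h:\cO(j)\to\Phi^*G\). It is not preserved by \(\nabla\), since \(G\)
is semistable. Hence the map
\[
\theta:T(2j)\longrightarrow{\textstyle\bigwedge^2}\Phi^*G\simeq\Phi^*G^\vee,\qquad
\xi\longmapsto h\wedge\nabla_\xi h,
\]
is nonzero. The alternating form
\((\xi,\xi')\mapsto h\wedge\nabla_\xi h\wedge\nabla_{\xi'}h\) is a section of
\(\bigwedge^2\Omega\otimes\cO(-3j)\), so it vanishes by Lemma~\ref{lem:forms}. Thus
\(\theta\) has generic rank one. Let \(\cO(j')\subset\Phi^*G^\vee\) be the saturation of
its image. Then \(\theta\) is a nonzero section of \(\Omega(j'-2j)\), and
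Lemma~\ref{lem:forms} gives \(j'\ge2j>j\). This contradicts the choice of \(j\).
\end{proof}

\begin{proposition}\label{prop:bogp}
Assume \(N=2\) or \(a=N=3\). If \(F\) is semistable, then \eqref{eq:bog} holds.
\end{proposition}

\begin{proof}
For \(q=p^s\), put \(F_q:=(\Phi^s)^*F\). It is semistable by Lemma~\ref{lem:frob},
applied repeatedly to \(F\) or to \(F(1)\). Put \(j:=\lceil aq/N\rceil-1\), so that
\(-1\le\mu(F_q(j))<0\). Then \(F_q(j)\) and \(F_q^\vee(-j-2)\) have no sections.

By duality, \(h^2(F_q(j))=h^0(F_q^\vee(e-a-j))\). Starting from the twist \(-j-2\), we
reach or pass the twist \(e-a-j\) after a bounded number of restriction sequences to
\(C\). Each step increases \(h^0\) by \(O(q)\). Indeed, \(F^\vee|_C\) is filtered by line
bundles, so each restriction that occurs is filtered by \(N\) line bundles of degree
\(O(q)\). Hence \(\chi(F_q(j))\le O(q)\).

Now pull back \eqref{eq:F} by the flat map \(\Phi^s\). The pullback of \(A\) is a line
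bundle on the divisor \(qC\), filtered by the sheaves \(A^{\otimes q}\otimes\cO_C(-ia)\)
with \(0\le i<q\). Therefore
\begin{align*}
\chi(F_q(j))
&=\frac{N\delta j^2}{2}-\sum_{i=0}^{q-1}\bigl(q\deg A+(j-ia)d\bigr)+O(q)\\
&=q^2\Bigl(\frac{a(N-1)}{2N}\,d-\deg A\Bigr)+O(q).
\end{align*}
Letting \(q\to\infty\) proves the claim.
\end{proof}

\subsection{Uniqueness of the hyperplane bundle}

We return to arbitrary characteristic.

\begin{proposition}\label{prop:proj}
Assume either \(a\ge4\) and \(N=2\), or \(a=N=3\). If \(\deg A<d\), then
\(H^0(C,H\otimes A^{-1})\ne0\).
\end{proposition}

\begin{proof}
In both cases the right-hand side of \eqref{eq:bog} is at least \(d\). So \(F\) has a
saturated destabilizing subsheaf \(G\). Its degree is \(-m\) with \(m\ge1\), by
Lemma~\ref{lem:sub}(1).

If \(N=2\), then \(m<a/2\), and Lemma~\ref{lem:sub}(3) gives \(m(a-m)<a\). For
\(2\le m<a/2\) we have \(m(a-m)\ge2(a-2)\ge a\). Hence \(m=1\). If \(a=N=3\), then
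\(\mu(G)>-1\) forces \(\rk G=2\) and \(m=1\).

In both cases Lemma~\ref{lem:sub}(3) shows that \(H\otimes A^{-1}\) has a nonzero section
over \(K\), and hence over \(k\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noq}]
For every \(P\in C(k)\), the bundle \(A=L(-P)\) is globally generated of degree \(d-1\),
with \(h^0(A)\ge n\). If \(a=3\), then \(n\ge3\), because the genus is at least \(2\). We
may therefore apply Proposition~\ref{prop:proj} to a general subspace of \(H^0(A)\), of
dimension \(2\) if \(a\ge4\) and of dimension \(3\) if \(a=3\). This gives a point \(P'\)
with \(H\otimes L^{-1}\simeq\cO_C(P'-P)\).

Suppose that \(L\not\simeq H\), so that \(P'\ne P\) for all \(P\). For \(P_1\ne P_2\), the
divisors \(P_1+P_2'\) and \(P_2+P_1'\) are linearly equivalent. They are distinct, since
only the first contains \(P_1\). Then \(C\) is hyperelliptic, which is impossible because
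\(\omega_C=\cO_C(e)\) is very ample.
\end{proof}

\section{Curves lying on a quadric in characteristic \texorpdfstring{$0$}{0}}\label{sec:q}

We now prove Theorem~\ref{thm:q}. Thus \(p=0\) and \(a=2\). We regard \(C\) as embedded by
\(H\), and we let \(\bar S\) be the base change of \(S\) to an algebraic closure
\(\bar K\). This smooth complete intersection surface is simply connected, has
\(H^1(\cO_{\bar S})=0\), and has torsion-free Picard group. We use the following standard
fact.

\begin{lemma}\label{lem:triv}
A semistable vector bundle \(G\) on \(S\) with \(\deg G=0\) and \(\ch_2(G)=0\) becomes
trivial on \(\bar S\).
\end{lemma}

\begin{proof}
By the Lefschetz principle we may work over \(\mathbf C\). By \cite[Theorem~2]{Simpson},
the bundle is an iterated extension of stable bundles with vanishing Chern classes. These
come from unitary representations of the fundamental group \cite{Donaldson}, so they are
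trivial. The extensions split because \(H^1(\cO_{\bar S})=0\).
\end{proof}

\subsection{Lagrangian subbundles of degree \texorpdfstring{$-2$}{-2}}

In this subsection all vector spaces are over \(\bar K\). Let \(R_j\) be the space of
forms of degree \(j\) in \(x_0,\dots,x_n\), and let \(J\subset R_2\) be the space of
quadrics through \(\bar S\). A basis of \(J\) is a regular sequence, so
\begin{equation}\label{eq:nosyz}
R_1\otimes J\longrightarrow R_3\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{lem:lag}
Let \(W\) be a nondegenerate quadratic space of dimension \(2N\), with \(N\ge5\). Let
\(S^\circ\subset\bar S\) be the complement of a finite set, and let
\(\Lambda\subset W\otimes\cO_{S^\circ}\) be an isotropic subbundle of rank \(N\). Assume
that \(\det\Lambda\simeq\cO(-2)\), and that no nonzero vector of \(W\) lies in all the
fibers \(\Lambda_s\).

Then there are a Lagrangian subspace \(\Lambda_0\subset W\) and a surjective linear map
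\(z:\bar K^{n+1}\to W/\Lambda_0\) with the following property: if \(s\in S^\circ\) and
\(z(s)\ne0\), then the image of \(\Lambda_s\) in \(W/\Lambda_0\) is contained in the line
spanned by \(z(s)\).
\end{lemma}

\begin{proof}
Fix \(s_0\in S^\circ\), put \(U:=\Lambda_{s_0}\), and write \(W=U\oplus U^\vee\) with
\(U^\vee\) Lagrangian. For \(s\) near \(s_0\), the fiber \(\Lambda_s\) is the graph of a
skew map \(M(s):U\to U^\vee\), and \(M(s_0)=0\). By hypothesis, the forms
\(M(s)\in\bigwedge^2U^\vee\) have no common kernel.

Recall the spinor embedding \cite[Chapter~III]{Chevalley}. The map
\(M\mapsto\exp(M)\in\bigwedge^{\mathrm{even}}U^\vee\) extends to a projective embedding of
the component of the Lagrangian Grassmannian containing \(U\). The square of its
hyperplane bundle is the Pl\"ucker bundle. Since \(\Pic S^\circ\) is torsion-free, this
hyperplane bundle pulls back to \(\cO(1)\). Also \(H^0(S^\circ,\cO(1))=R_1\). Hence there
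is a linear form \(u\) with \(u(s_0)\ne0\) such that
\begin{equation}\label{eq:spin}
\text{the coefficients of }uM^{\wedge j}\text{ are linear forms, for every }j\ge0.
\end{equation}
Put
\[
\omega:=uM\in{\textstyle\bigwedge^2}U^\vee\otimes R_1,\qquad
\psi:=u\,M\wedge M\in{\textstyle\bigwedge^4}U^\vee\otimes R_1.
\]

\smallskip\noindent
\emph{Step 1: on a general five-dimensional subspace of \(U\), the forms \(M(s)\) have no
common kernel.}
The condition is open. So it suffices to show that if it holds on a subspace \(U'\) of
dimension at least \(6\), then it holds on some hyperplane of \(U'\). Let \(\mathcal M\)
be the span of the forms \(M(s)|_{U'}\).

Suppose that \(\dim\mathcal M=1\). Then \(M|_{U'}=\lambda M_0\), where \(M_0\) is
nondegenerate and \(\lambda\) is a nonzero rational function vanishing at \(s_0\). Since
\(M_0^{\wedge3}\ne0\), \eqref{eq:spin} shows that \(u,u\lambda,u\lambda^2,u\lambda^3\) are
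linear forms. They are independent because \(\lambda\) is nonconstant. The three quadrics
of the twisted cubic in these four variables then lie in \(J\). They have a linear syzygy,
contrary to \eqref{eq:nosyz}. Thus \(\dim\mathcal M\ge2\).

If the condition fails on a hyperplane \(\Ker\varphi\subset U'\), there is a vector
\(v\in U'\) with \(\mathcal Mv=\bar K\varphi\). Suppose that this happens for every
\(\varphi\). Then the closed set \(\{[v]:\dim\mathcal Mv=1\}\subset\PP(U')\) maps onto
\(\PP(U'^\vee)\), so it is all of \(\PP(U')\). Take linearly independent
\(M_1,M_2\in\mathcal M\). For general \(v\) we have \(M_2v=\kappa(v)M_1v\) with a scalar
\(\kappa(v)\). Since \(\rk M_1\ge2\), comparing \(v\), \(v'\), and \(v+v'\) for general
\(v,v'\) shows that \(\kappa\) is constant. This is a contradiction.

\smallskip\noindent
\emph{Step 2: \(\omega\wedge\omega=0\) identically on \(\PP^n\).}
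It suffices to prove this after restriction to a general five-dimensional subspace
\(U'\). Identify \(\bigwedge^4U'^\vee\) with \(U'\). For every skew form \(\gamma\) on
\(U'\), the vector \(\gamma\wedge\gamma\) lies in the kernel of \(\gamma\). Hence the two
vectors of quadrics
\[
\alpha:=u\psi-\omega\wedge\omega,\qquad \beta:=\omega(\psi)
\]
vanish on \(\bar S\), and they satisfy the polynomial identity \(\omega(\alpha)=u\beta\).
Thus \(\alpha\in U'\otimes J\) and \(\beta\in U'^\vee\otimes J\). By \eqref{eq:nosyz}, the
identity already holds in \(U'^\vee\otimes R_1\otimes J\).

Apply any linear functional on \(J\). We obtain constant vectors \(\alpha_0\in U'\) and
\(\beta_0\in U'^\vee\) with \(\omega(\alpha_0)=u\beta_0\). Evaluation at \(s_0\) gives
\(\beta_0=0\), and then Step~1 gives \(\alpha_0=0\). Therefore \(\alpha=0\), that is,
\(u\psi=\omega\wedge\omega\) on \(\PP^n\). The right-hand side vanishes to order at least
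two at \(s_0\), whereas \(u(s_0)\ne0\) and \(\psi\) is linear. Hence \(\psi=0\) and
\(\omega\wedge\omega=0\).

\smallskip\noindent
\emph{Step 3: construction of \(\Lambda_0\) and \(z\).}
By Step~2, the values of \(\omega\) form a linear space of decomposable bivectors. The
corresponding lines in \(\PP(U^\vee)\) meet pairwise, so they lie in a plane or pass
through a point. In the first case the forms would have a common kernel, since \(N>3\).
Hence \(\omega=\varepsilon\wedge\ell\), with \(0\ne\varepsilon\in U^\vee\) and
\(\ell\in U^\vee\otimes R_1\).

Choose \(v_0\in U\) with \(\varepsilon(v_0)=1\), and set
\[
\Lambda_0:=\Ker\varepsilon\oplus\bar K\varepsilon\subset U\oplus U^\vee,\qquad
z:=uv_0+\ell\pmod{\Lambda_0}.
\]
For \(v\in U\) we have
\[
u\cdot(v+Mv)=uv+\varepsilon(v)\ell-\ell(v)\varepsilon\equiv\varepsilon(v)\,z
\pmod{\Lambda_0}.
\]
So \(z(s)\wedge\Lambda_s=0\) in \(\bigwedge^2(W/\Lambda_0)\) for \(s\) near \(s_0\), and
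hence for all \(s\in S^\circ\).

Finally, \(W/\Lambda_0\) is dual to \(\Lambda_0\). A vector of \(\Lambda_0\) orthogonal to
the image of \(z\) is orthogonal to the general \(\Lambda_s\). It therefore lies in every
\(\Lambda_s\), and so it is zero. Thus \(z\) is surjective.
\end{proof}

\subsection{Quadrics of rank at least five}

\begin{proposition}\label{prop:high}
Let \(E\) be a nondegenerate quadratic space over \(k\) of dimension \(N\ge5\). Let
\(y:C\to\PP(E)\) be a morphism to the quadric of isotropic lines, whose image spans
\(\PP(E)\). If \(L=y^*\cO(1)\) has degree \(d\), then \(L\simeq H\).
\end{proposition}

\begin{proof}
The map \(v\mapsto\langle v,y\rangle\) embeds \(E\) in \(H^0(L)\) as a base-point-free
subspace. Let \(F\subset E\otimes\cO_S\) be the kernel bundle \eqref{eq:F}. We first
enlarge \(F\) to an orthogonal bundle \(\cE\), by a Hecke modification along \(C\).

Near a point of \(C\), let \(t\) be a local equation of \(C\) in \(S\). Choose an
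isotropic vector \(w\in E\) that is not orthogonal to \(y\) at that point. Lift a local
generator of the line \(y\) to a section \(y_0\) of \(E\otimes\cO_S\) with
\(\langle y_0,w\rangle=1\). Then \(\tilde y:=y_0-\frac12\langle y_0,y_0\rangle w\) is an
isotropic lift. Let \(E^0\) be the orthogonal complement of \(\tilde y\) and \(w\). We have
\[
E\otimes\cO=\cO\tilde y\oplus E^0\oplus\cO w,\qquad
F=\cO\tilde y\oplus E^0\oplus\cO tw,
\]
and we define
\[
\cE:=F+\cO\,t^{-1}\tilde y=\cO\,t^{-1}\tilde y\oplus E^0\oplus\cO tw.
\]
Up to a unit, any other isotropic lift is \(\tilde y+tv\) with
\(\langle\tilde y,v\rangle\in(t)\), that is, with \(v\in F\). So these local definitions
glue, together with \(E\otimes\cO\) on \(S\setminus C\), to a vector bundle \(\cE\) on
\(S\). The quadratic form is regular and nondegenerate on \(\cE\).

The quotients \(\cE/F\simeq L^{-1}\otimes\cO_C(2)\) and \((E\otimes\cO_S)/F\simeq L\) are
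line bundles on \(C\) of the same degree \(d\). Hence
\[
\deg\cE=0,\qquad\ch_2(\cE)=0.
\]

We claim that there are a quadratic space \(W=E_{\bar K}\perp E'\) and a subbundle
\(\Lambda\) as in Lemma~\ref{lem:lag} such that
\begin{equation}\label{eq:contains}
(y(P),0)\in\Lambda_P\qquad\text{for general }P\in C(\bar K).
\end{equation}

\smallskip\noindent
\emph{Case 1: \(\cE\) is semistable.}
By Lemma~\ref{lem:triv}, \(\cE=E'\otimes\cO\) on \(\bar S\) for a vector space \(E'\), and
the form on \(\cE\) is constant. Equip \(E'\) with the negative of this form. Let
\(\Lambda\) be \(F\), embedded in \((E_{\bar K}\oplus E')\otimes\cO\) by its two
inclusions. The local bases above show that \(\Lambda\) is an isotropic subbundle
satisfying \eqref{eq:contains}. By \eqref{eq:chF}, it has determinant \(\cO(-2)\) and
contains no nonzero constant vector.

\smallskip\noindent
\emph{Case 2: \(\cE\) is not semistable.}
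Let \(\cE_1\subset\cE\) be the maximal destabilizing subsheaf, on \(S\). It is semistable
of positive slope. So every map \(\cE_1\to\cE_1^\vee\) is zero, and \(\cE_1\) is
isotropic. Put \(G:=\cE_1\cap F\), which is saturated in \(F\). Its degree is
\(\deg\cE_1\) if \(\cE_1\subset F\), and \(\deg\cE_1-2\) otherwise. Since
\(\deg\cE_1\ge1\), and \(\deg G\le-1\) by Lemma~\ref{lem:sub}(1), we conclude that
\[
\cE_1\not\subset F,\qquad\deg G=-1.
\]
By Lemma~\ref{lem:sub}(2), \(G\) is an isotropic subbundle of \(E\otimes\cO\) outside a
finite set. At the generic point of \(C\), the sheaf \(\cE_1\) has a section
\(t^{-1}\tilde y+v\) with \(v\in F\). Then \(\tilde y+tv\) is a section of \(G\). Thus
\(y(P)\in G_P\) for general \(P\).

Let \(E'\) be \(E_{\bar K}\) with the negative form, and set
\[
\Lambda:=\{(v,v')\in G^\perp\oplus G^\perp: v-v'\in G\},
\]
where \(G^\perp\) is taken in \(E\otimes\cO\). Outside a finite set, this is an isotropic
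subbundle of rank \(N\), and it satisfies \eqref{eq:contains}. It is isomorphic to
\(G\oplus G^\perp\), and \(\det G^\perp\simeq\det G\). So \(\det\Lambda\simeq\cO(-2)\). A
constant vector in \(G^\perp\) is orthogonal to every \(y(P)\), and hence is zero.
Therefore \(\Lambda\) contains no nonzero constant vector.

\smallskip
This proves the claim. Take \(\Lambda_0\) and \(z\) from Lemma~\ref{lem:lag}, and let
\(\iota:E_{\bar K}\to W/\Lambda_0\) be the natural map. It is nonzero, because
\(E_{\bar K}\) is not isotropic. Since \(C\) spans both \(\PP(E)\) and \(\PP^n\), the
vectors \(\iota(y(P))\) and \(z(P)\) are nonzero for general \(P\). By
\eqref{eq:contains} they are proportional. The vectors \(z(P)\) span \(W/\Lambda_0\), so
\(\iota\) is surjective, and thus bijective.

It follows that \(y\) is given generically by the linear forms \(\iota^{-1}z\). Hence
\(H\otimes L^{-1}\) has a nonzero section over \(\bar K\), and therefore over \(k\). Its
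degree is zero, so it is trivial.
\end{proof}

\subsection{Quadrics of rank at most four}

A quadric \(Q\) through \(C\) has rank at least \(3\). It belongs to a system of \(c\)
equations for \(C\), so its vertex is disjoint from \(C\). If \(Q\) has rank \(4\),
projection from the vertex maps \(C\) to \(\PP^1\times\PP^1\). We call the pullbacks of
\(\cO(1,0)\) and \(\cO(0,1)\) the two \emph{rulings} of \(Q\). If \(Q\) has rank \(3\),
the projection maps \(C\) to a conic, and both rulings are defined to be the pullback of
\(\cO_{\PP^1}(1)\). In either case the product of the two rulings is \(H\).

\begin{lemma}\label{lem:ruling}
Let \(A\) be a line bundle on \(C\) with a base-point-free pencil, and assume
\(\deg A\le d/2\). Then \(\deg A=d/2\), and \(A\) is a ruling of a quadric of rank \(3\)
or \(4\) through \(C\).
\end{lemma}

\begin{proof}
The kernel bundle \(F\) of the pencil \(V\) has rank \(2\) and slope \(-1\). It is
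semistable by Lemma~\ref{lem:sub}(1). So \eqref{eq:bog} gives \(\deg A=d/2\), and then
\(\ch_2(F(1))=0\). By Lemma~\ref{lem:triv}, \(F(1)\) is trivial on \(\bar S\).

The space \(H^0(F(1))\) is the kernel of \(V\otimes H^0(C,H)\to H^0(C,A\otimes H)\), so it
is defined over \(k\). A basis gives a \(2\times2\) matrix \(M\) of linear forms over
\(k\), with \(\det M\ne0\) and \(A\simeq\operatorname{coker}(M|_C)\). Thus \(\det M\) is a
quadric through \(C\). The matrix \(M\) maps \(C\) to the quadric \(\PP^1\times\PP^1\) of
matrices of rank one, and \(A\) is the pullback of \(\cO(1,0)\) or \(\cO(0,1)\). Either
the four entries of \(M\) are independent, or they span a three-dimensional space and
\(C\) maps to a smooth plane section of \(\PP^1\times\PP^1\). In both cases \(A\) is a
ruling of \(\det M\).
\end{proof}

\begin{lemma}\label{lem:cone}
Assume that \(d_1=d_2=2\) and that every quadric through \(C\) has rank at most \(4\). Then
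\(n\ge4\), and the quadrics through \(C\) are the cones, with a common vertex
\(\PP^{n-4}\), over the quadrics through a smooth elliptic quartic
\(\Gamma\subset\PP^3\). Projection gives a finite map \(\pi:C\to\Gamma\), and
\begin{equation}\label{eq:push}
\pi_*\cO_C\simeq\cO_\Gamma\oplus\cO_\Gamma(-1)^{\oplus(n-3)}\oplus
\bigoplus_{j\ge2}\cO_\Gamma(-j)^{\oplus m_j}
\end{equation}
for some integers \(m_j\ge0\).
\end{lemma}

\begin{proof}
Since the genus is at least \(2\), we have \(n\ge4\). Let \(Y\) be the intersection of the
\(r\ge2\) quadrics among the \(f_i\). It is smooth along \(C\), and \(C\) is cut out on
\(Y\) by \(n-1-r\) equations. Hence \(\dim\operatorname{Sing}Y\le n-2-r\).

By Bertini's theorem, the vertex of a general quadric through \(C\) lies in \(Y\), and
therefore in \(\operatorname{Sing}Y\). This vertex has dimension at least \(n-4\). So
\(r=2\), and the vertex is one of the finitely many components of
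\(\operatorname{Sing}Y\) of dimension \(n-4\). Two distinct members of the pencil thus
have the same vertex. After a change of coordinates, \(f_1\) and \(f_2\) involve only
\(x_0,\dots,x_3\). They define a curve \(\Gamma\subset\PP^3\), which is smooth because
\(\dim\operatorname{Sing}Y\le n-4\).

The vertex is disjoint from \(C\). So \(x_0,\dots,x_3,f_3,\dots,f_c\) is a system of
parameters of \(k[x_0,\dots,x_n]\), and this ring is free over the subring that they
generate. It follows that the coordinate ring of \(C\) is free over that of \(\Gamma\).
The degrees of a basis are counted by \(\prod_{i=3}^c(1+t+\dots+t^{d_i-1})\). This product
has \(n-3\) factors, which gives \eqref{eq:push}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Suppose that the curve embedded by \(L\) lies on a quadric of rank at least \(5\).
Projection from the vertex gives a morphism \(y\) as in Proposition~\ref{prop:high}, so
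\(L\simeq H\). The same argument applies with \(H\) and \(L\) exchanged. We may therefore
assume that all quadrics through either embedding have rank at most \(4\).

Let \(A_1,A_2\) be the rulings of a quadric through the embedding by \(L\), so that
\(L=A_1\otimes A_2\). One of them has degree at most \(d/2\). By Lemma~\ref{lem:ruling},
both then have degree \(d/2\), and each is a ruling of a quadric through the embedding by
\(H\).

If \(d_2\ge3\), each embedding lies on exactly one quadric. Let \(B_1,B_2\) be the rulings
of the quadric belonging to \(H\). We have shown that \(\{A_1,A_2\}\subset\{B_1,B_2\}\) in
\(\Pic C\), and by symmetry the two sets are equal. Hence
\(L=A_1\otimes A_2\simeq B_1\otimes B_2=H\).

If \(d_2=2\), we apply Lemma~\ref{lem:cone}. Each \(A_i\) is the pullback of a line bundle
of degree \(2\) on \(\Gamma\). So \(L=\pi^*L_0\) with \(\deg L_0=4\), and \eqref{eq:push}
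gives
\[
n+1=h^0(C,L)=4+(n-3)\,h^0\bigl(\Gamma,L_0\otimes\cO_\Gamma(-1)\bigr).
\]
Since \(n\ge4\), the degree-zero bundle \(L_0\otimes\cO_\Gamma(-1)\) has a nonzero
section. It is therefore trivial, and \(L\simeq H\).
\end{proof}

\section{General curves in arbitrary characteristic}\label{sec:gen}

We use the following theorem of Deligne and Mumford \cite[Theorem~1.11]{DM}: the scheme of
isomorphisms between two families of stable curves is finite and unramified over the
base. In particular, the fibers with trivial automorphism group form an open set in any
family of stable curves.

\begin{lemma}\label{lem:points}
For all \(m'\ge m\ge4\), there is a set \(\Sigma\subset\PP^1(k)\) of \(m'\) points in which
no two distinct subsets of cardinality \(m\) are projectively equivalent.
\end{lemma}

\begin{proof}
Consider ordered configurations of \(m'\) distinct points. Fix two distinct index sets
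\(I,I'\) of size \(m\), a bijection \(I\to I'\), and an index \(i\in I\setminus I'\).
Suppose that the bijection is induced by an element of \(\PGL_2\). This element is
determined by three indices of \(I\setminus\{i\}\) and their images. So the \(i\)-th point
is determined by the other points. Each of the finitely many choices thus excludes only a
proper closed set of configurations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Here \(c=n-1\). Put \(m:=\sum_i(d_i-1)\), so that \(m\ge4\) by hypothesis. Take \(\Sigma\)
as in Lemma~\ref{lem:points}, with \(m'=\sum_id_i\), and partition it into sets
\(\Sigma_1,\dots,\Sigma_c\) with \(|\Sigma_i|=d_i\).

View \(\PP^n\) as the space of effective divisors of degree \(n\) on \(\PP^1\). For
\(\sigma\in\Sigma\), let \(h_\sigma\) be a linear form defining the hyperplane of divisors
containing \(\sigma\). Any \(n+1\) of these forms are independent. Define
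\[
C_0:=V\Bigl(\prod_{\sigma\in\Sigma_1}h_\sigma,\ \dots,\
\prod_{\sigma\in\Sigma_c}h_\sigma\Bigr).
\]
This is the union of the lines \(\ell_\tau=\{\tau+P:P\in\PP^1\}\), where \(\tau\) consists
of one point from each \(\Sigma_i\). At a point of \(C_0\), either \(n-1\) or \(n\) of the
forms \(h_\sigma\) vanish. In suitable local coordinates, the ideal of \(C_0\) is
accordingly \((z_1,\dots,z_{n-1})\) or \((z_1,\dots,z_{n-2},z_{n-1}z_n)\). So \(C_0\) is a
nodal complete intersection curve, and in particular it is connected. Under
\(\ell_\tau\simeq\PP^1\), the nodes on \(\ell_\tau\) correspond to the \(m\) points of
\(\Sigma\setminus\tau\). Hence \(C_0\) is stable.

By the choice of \(\Sigma\), an automorphism of \(C_0\) maps each line to itself. Two lines
meet in at most one point, so it fixes every node. It then fixes at least three points of
each line, and so it is the identity.

The systems of equations that define stable curves with trivial automorphism group
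therefore form a nonempty open subset of the affine space of all systems. This subset
meets the open set of systems defining smooth curves.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complete intersections of positive dimension are linearly normal. So an isomorphism
\(\varphi:X\to X'\) is linear exactly when \(\varphi^*\cO_{X'}(1)\simeq\cO_X(1)\).

In dimension at least \(3\), this holds because \(\cO(1)\) is the ample generator of the
Picard group. For surfaces other than \(K3\) surfaces, it holds because the Picard group
is torsion-free \cite[Expos\'e~XI]{SGA7} and the canonical bundle is a nonzero multiple of
\(\cO(1)\). Thus in dimension at least \(2\), parts (2) and (3) hold in every
characteristic, and (1) follows from \cite[Theorem~1.1]{Cui}.

Now let \(n-c=1\). The hypotheses give \(e=\sum_id_i-n-1\ge1\), so the genus is at least
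\(2\). If \(e\ge2\), part (1) is Theorem~\ref{thm:gen}. If \(e=1\), the embedding is
canonical, so \(\Aut(X)=\Aut_L(X)\), and (1) again follows from \cite[Theorem~1.1]{Cui}.

For (2), apply Theorem~\ref{thm:noq} or Theorem~\ref{thm:q} to
\(L=\varphi^*\cO_{X'}(1)\).

For (3), consider the scheme of triples \((X,X',\varphi)\), where \(X\) and \(X'\) are
given by systems of equations of the fixed multidegree defining smooth curves, and
\(\varphi\) is an isomorphism. It is of finite type over \(\ZZ\) by
\cite[Theorem~1.11]{DM}. The nonlinear isomorphisms form the open subscheme on which
\[
H^0\bigl(X,\varphi^*\cO_{X'}(1)\otimes\cO_X(-1)\bigr)=0.
\]
By (2), this subscheme has no point of characteristic \(0\). Its image in
\(\operatorname{Spec}\ZZ\) is constructible, and hence is a finite set of primes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The variety \(X\) is obtained by extension of scalars from the geometric generic member
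of the family. If it is not a \(K3\) surface, the assertion follows from
Theorem~\ref{thm:main}(1).

If it is a \(K3\) surface, we use Deligne's form of the Noether--Lefschetz theorem
\cite[Expos\'e~XIX]{SGA7}: in every characteristic, the Picard group of the geometric
generic complete intersection surface with \(p_g>0\) is generated by \(\cO(1)\). Hence
\(\Aut(X)=\Aut_L(X)\), and this group is trivial by \cite[Theorem~1.1]{Cui}. Over
\(\mathbf C\), this argument for \(K3\) surfaces already appears in \cite{CPZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benoist} O.~Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des
champs de modules d'intersections compl\`etes lisses}, J. London Math. Soc. (2)
\textbf{87} (2013), 138--156.

\bibitem{CPZ} X.~Chen, X.~Pan, and D.~Zhang, \emph{Automorphism and cohomology II:
complete intersections}, arXiv:1511.07906.

\bibitem{Chevalley} C.~Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia
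University Press, 1954.

\bibitem{CL} C.~Ciliberto and R.~Lazarsfeld, \emph{On the uniqueness of certain linear
series on some classes of curves}, in: Complete Intersections, Lecture Notes in Math.
1092, Springer, 1984.

\bibitem{Cui} Z.~Cui, \emph{Generic triviality of linear automorphisms of complete
intersections}, arXiv:2609.17050.

\bibitem{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie
alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of
given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{Donaldson} S.~K.~Donaldson, \emph{Anti self-dual Yang--Mills connections over
complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3)
\textbf{50} (1985), 1--26.

\bibitem{HLU} J.~Hotchkiss, C.~C.~Lau, and B.~Ullery, \emph{The gonality of complete
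intersection curves}, arXiv:1706.08169.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves},
2nd ed., Cambridge University Press, 2010.

\bibitem{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Langer} A.~Langer, \emph{Bogomolov's inequality for Higgs sheaves in positive
characteristic}, Invent. Math. \textbf{199} (2015), 889--920.

\bibitem{Laz} R.~Lazarsfeld, \emph{Lectures on linear series}, arXiv:alg-geom/9408011.

\bibitem{LZ} R.~Lyu and D.~Zhang, \emph{Generic triviality of automorphism groups of
complete intersections}, arXiv:2404.11037.

\bibitem{MM} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces},
J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem{Oguiso} K.~Oguiso, \emph{Automorphism groups in a family of K3 surfaces},
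arXiv:math/0104049.

\bibitem{SB} N.~I.~Shepherd-Barron, \emph{Unstable vector bundles and linear systems on
surfaces in characteristic \(p\)}, Invent. Math. \textbf{106} (1991), 243--262.

\bibitem{Simpson} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES
\textbf{75} (1992), 5--95.

\end{thebibliography}

\end{document}
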